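\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Least-Area Deep Honeycomb}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Fejes T\'oth's 1964 isoperimetric problem for honeycombs whenever the cells are sufficiently deep. The best cell is unique: a right prism over a slightly irregular hexagon, closed by two hexagons and two rhombi.
\end{abstract}

\maketitle
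\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fejes T\'oth \cite{FT} showed that the bee's cell, a hexagonal prism closed by three rhombi, can be improved by closing it with two hexagons and two rhombi instead (Figure \ref{fig:caps}). He defined a \emph{honeycomb} to be a tiling of the slab between two parallel planes by congruent convex cells, each with an opening on one of the planes. His first isoperimetric problem for honeycombs asks for the least-area cell when the volume of the cell and the width of the slab are given. To our knowledge, it has not been solved for any values of these data.

We solve it for all sufficiently large widths. Scale so that the opening has the area of a regular hexagon of side 1, and call half the width of the slab the \emph{depth}.

\begin{theorem}[Thm. \ref{thm:main}]
For every sufficiently large depth $h$, there is exactly one least-area honeycomb up to isometry. Its cell is a right prism closed by two hexagons and two rhombi. The opening is a hexagon with two axes of symmetry, and it is not regular.
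\end{theorem}

The dimensions of the cell are determined by three explicit equations \eqref{eq:critical}. Without the opening, its area is $6h+2.108\ldots+O(1/h)$, compared with $6h+2.121\ldots$ for the bee's cell. Competing honeycombs need not be periodic or face-to-face, and their cells need not be prisms.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.4]
\foreach \a in {0,2.8,5.6}{
\draw[thick,shift={(\a,0)}] (0,1)--(.866,.5)--(.866,-.5)--(0,-1)--(-.866,-.5)--(-.866,.5)--cycle;}
\draw (0,1)--(0,0)--(.866,-.5) (0,0)--(-.866,-.5);
\begin{scope}[shift={(2.8,0)}]
\draw (-.173,.65)--(-.173,-.35) (.217,.875)--(-.173,.65)--(-.39,.775) (.476,-.725)--(-.173,-.35)--(-.65,-.625);
\end{scope}
\begin{scope}[shift={(5.6,0)}]
\draw (0,.5)--(0,-.5) (.433,.75)--(0,.5)--(-.433,.75) (.433,-.75)--(0,-.5)--(-.433,-.75);
\end{scope}
\end{tikzpicture}
\caption{The closed end of a cell, seen along its axis: the bee's cell (left), the cell for a general shift between the two layers (middle), and Fejes T\'oth's cell (right).}
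\label{fig:caps}
\end{figure}

We first find the best way to close right prisms over regular hexagons, allowing any shift and any rotation between the two layers (Sect. \ref{sec:regular}). This part does not require the cells to be deep. Next, isoperimetric bounds force every good deep honeycomb to be close to that solution, and hence face-to-face (Sect. \ref{sec:deep}). Matching the lengths of shared edges gives equations on the cell (Sect. \ref{sec:coordinates}), and a second-variation argument shows that the cell is exactly symmetric (Sect. \ref{sec:symmetry}).

The proof uses compactness and gives no numerical value for the required depth. In particular, we do not show that the cells of real bees are deep enough. The problem for small depths remains open.

\subsection*{Outline of paper}
Section \ref{sec:prelim} fixes notation and collects classical inequalities. Section \ref{sec:previous} reviews earlier work and defines the family containing the winner. Sections \ref{sec:regular}--\ref{sec:symmetry} carry out the steps above. Section \ref{sec:best} proves the main theorem and discusses the remaining depths.

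\section{Honeycombs and Prisms}
\label{sec:prelim}

Section \ref{sec:prelim} states the problem precisely and records the facts about convex bodies that we need.

Points of $\R^3$ are written $(x,z)$, where $x=(x_1,x_2)$ is horizontal. Put $r=\sqrt3/2$. Let $H$ be the regular hexagon with vertices $(\pm r,\pm1/2)$ and $(0,\pm1)$, and let $A=3r$ be its area.

\begin{definition}
A \emph{honeycomb of depth $h$} is a tiling of the slab $|z|\le h$ by convex polyhedra of volume $Ah$, called \emph{cells}, such that
\begin{enumerate}
\item each cell has a face, its \emph{base}, on exactly one of the planes $z=\pm h$, and
\item any two cells are congruent by an isometry taking base to base.
\end{enumerate}
A cell is \emph{lower} or \emph{upper} according to the plane of its base. We write $S$ for the total area of the faces of a cell other than its base.
\end{definition}

Every choice of width and volume can be scaled to this form. The bases tile both planes, so counting the cells in a large vertical cylinder shows that each base has area $A$. Hence it makes no difference to the problem whether the base is counted. The isometries in (2) preserve the plane $z=0$.

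\begin{lemma}
\label{lem:classical}
The following hold.
\begin{enumerate}
\item \textup{(See \cite{Ni}.)} A convex polygon that tiles the plane by congruent copies has at most six sides.
\item \textup{(Lhuilier; see \cite{Lag}.)} A convex polygon with perimeter $P$, area $a$, and exterior angles $\theta_i$ satisfies $P^2\ge4a\sum\tan(\theta_i/2)$, with equality only if it is circumscribed about a circle. In particular, if $a=A$ and there are at most six sides, then $P\ge6$, with equality only for the regular hexagon.
\item \textup{(Brunn--Minkowski; see \cite{Sch}.)} If $a(z)$ is the area of the horizontal section of a convex body, then $\sqrt a$ is concave on its support. Over an interval on which $a$ is a positive constant, the body is a prism, possibly oblique.
\item \textup{(Favard \cite{Fa}.)} A nonnegative concave function $F$ on an interval of length $\ell$ satisfies $(\int F)^2\ge\frac34\ell\int F^2$.
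\end{enumerate}
\end{lemma}

Consider a prism with direction $(u,1)$ whose horizontal section has side lengths $\ell_i$ and unit normals $\nu_i$. Its lateral area per unit height is
\begin{equation}
\label{eq:L}
L=\sum\ell_i\sqrt{1+(u\cdot\nu_i)^2}.
\end{equation}
The next lemma is a local form of the stability of the polygonal isoperimetric inequality; compare \cite{IN}.

\begin{lemma}
\label{lem:hessian}
Among prisms with hexagonal section of area $A$, taken modulo horizontal rigid motions, $L$ has a minimum with positive definite Hessian at the right prism over $H$.
\end{lemma}

\begin{proof}
To second order, $L=P+\frac32|u|^2$. The function $\Delta=P^2-8\sqrt3\,a$ is nonnegative on convex hexagons, vanishes at $H$, and equals $P^2-36$ when $a=A$. So it suffices to show that every null vector of its Hessian at $H$ is an infinitesimal similarity.

By Lemma \ref{lem:classical}(2), $\Delta\ge c\sum(\theta_i-\pi/3)^2$ near $H$ for some $c>0$. A null vector therefore fixes the angles to first order, and after subtracting a rotation it moves the sides parallel to themselves. If these sides have distances $y_i$ from the origin, then
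$$P=\frac2{\sqrt3}\sum y_i,\qquad a=\frac1{\sqrt3}\sum y_i(y_{i-1}-y_i+y_{i+1}).$$
Thus $\Delta$ is a circulant quadratic form in $y$. Its eigenvalues are $0$ on constants and $8(1-2\cos(j\pi/3))$ for $j=1,\dots,5$. The kernel has dimension three, so it consists of the dilations and translations.
\end{proof}

\section{Previous Literature}
\label{sec:previous}

Section \ref{sec:previous} describes the known candidates and some related results.

\subsection*{Fejes T\'oth}
The classical calculation for a regular hexagonal prism closed by three rhombi gives $S=6h+A\sqrt{2/3}$. Fejes T\'oth \cite{FT} improved this by about $0.0035A$ with a member of the following family.

\begin{definition}
\label{def:FT}
Let $p,b,k>0$ satisfy $2p(2b+k)=A$, and let $0<t<h$. Let $B$ be the hexagon with vertices $(\pm p,\pm b)$ and $(0,\pm(b+k))$. The \emph{Fejes T\'oth cell} $C(p,k,t)$ is the set of $(x,z)$ with $x\in B$ and
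$$-h\le z\le\min\left\{t-\frac{2t|x_1|}{p},\ t-\frac{2t(|x_2|-b)}{k}\right\}.$$
\end{definition}

We call the faces adjacent to the base \emph{walls}; two are quadrilaterals and four are pentagons. The other four faces, two hexagons and two rhombi, form the \emph{cap}. The edge between the two hexagons is the \emph{ridge}. Exactly three faces meet at each vertex.

The cap faces are centrally symmetric, with centers $(\pm p/2,0,0)$ and $(0,\pm(b+k/2),0)$. Hence the volume is $Ah$. The translates of the cell by the lattice generated by $(2p,0)$ and $(p,2b+k)$ form a lower layer. Point reflection in $(p/2,0,0)$ takes each cap face to a lattice translate of itself, so it takes this layer to a matching upper layer. We call the result a \emph{Fejes T\'oth honeycomb}. Adding the face areas gives $S=hL+K$, where
\begin{equation}
\label{eq:LK}
\begin{split}
L&=4b+4\sqrt{p^2+k^2},\qquad 4b=A/p-2k,\\
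K&=(4b+k)\sqrt{p^2+4t^2}+p\sqrt{k^2+4t^2}-4bt-2t\sqrt{p^2+k^2}.
\end{split}
\end{equation}

\subsection*{Dauter and Jaskolski}
Dauter and Jaskolski \cite{DJ} constructed symmetric periodic double layers of hexagonal cells as Dirichlet domains and compared their areas. They improved Fejes T\'oth's example by adjusting the height of its cap. In our notation, put $(p,k,t)=(r,1/2,3\mu/8)$, so that $B=H$. Then $S=6h+AE_0(\mu)$, where
$$E_0(\mu)=\frac56\sqrt{1+\frac34\mu^2}+\frac16\sqrt{1+\frac94\mu^2}-\frac{\mu}{\sqrt3}.$$
This function is strictly convex, and $E_0'(0.7)<0<E_0'(0.8)$. Denote its minimum by $E_*\approx0.8115$ and its minimum point by $\mu_*\approx0.7446$. By strict concavity of the square root,
\begin{equation}
\label{eq:beats}
E_*\le E_0(1/\sqrt2)<\sqrt{3/2}-1/\sqrt6=\sqrt{2/3}.
\end{equation}
Put $t_*=3\mu_*/8$ and $e_*=(r,1/2,t_*)$. We write $C_*$ and $\HH_*$ for the Fejes T\'oth cell and honeycomb with parameters $e_*$ and infinitely long walls.

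\subsection*{Related problems}
Bleicher and Fejes T\'oth \cite{BF} treated the analogous problem for a planar strip. Weaire and Phelan \cite{WP} observed Fejes T\'oth's structure in soap foam. Hales's honeycomb theorem \cite{Ha} concerns partitions of the plane and does not address the junction of two layers. Hales and Song \cite{HS} and Cesaroni and Novaga \cite{CN} proved that the truncated octahedron is the least-area parallelohedron. Their competitors tile by translations, which ours need not do.

\section{Regular Hexagonal Prisms}
\label{sec:regular}

In Section \ref{sec:regular} we find the best junction between two layers of right prisms over regular hexagons (Thm. \ref{thm:regular}).

Let $\Lambda$ be the lattice generated by $(2r,0)$ and $(r,3/2)$, and let $\LL$ be the tiling by the $\Lambda$-translates of $H$. Every tiling of the plane by copies of $H$ is congruent to $\LL$.

\begin{definition}
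A \emph{regular junction} consists of a tiling $\UU$ congruent to $\LL$ and a bounded function $f$, defined on the interiors of the hexagons of both tilings, such that
\begin{enumerate}
\item $f$ is concave on each hexagon of $\LL$ and convex on each hexagon of $\UU$,
\item the restrictions of $f$ to any two hexagons of $\LL$ differ by an isometry of the plane, and
\item $\int_Hf=0$.
\end{enumerate}
Its \emph{excess}, with boundary values taken from inside $H$, is
$$E=\frac1A\left(\int_{\partial H}f+\int_H\sqrt{1+|\nabla f|^2}\right).$$
\end{definition}

By (1), $f$ is affine wherever a hexagon of $\LL$ overlaps one of $\UU$. If the cells of a honeycomb lie in right prisms over regular hexagonal bases, then the height of the top of the lower layer is a regular junction, and $S=6h+AE$.

If $f$ is affine on $H$, then it is odd there by (3), and $E\ge1$. Otherwise the layers cannot be twisted against each other.

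\begin{lemma}
\label{lem:parallel}
If $f$ is not affine on $H$, then $\UU$ is a translate of $\LL$.
\end{lemma}

\begin{proof}
The function $f$ has a crease in $H$, lying on a line at some distance $\delta$ from the origin. Creases inside hexagons of $\LL$ run along edges of $\UU$. So by (2), every point of $\Lambda$ is at distance $\delta$ from a line containing an edge of $\UU$.

These lines form three families $\nu_i\cdot x\in\alpha_i+r\Z$, where the $\nu_i$ are unit normals. Hence $\Lambda$ is covered by at most six cosets, two for each of the subgroups
$$\Lambda_i=\{x\in\Lambda:\nu_i\cdot x\in r\Z\}.$$
By comparing densities, some $\Lambda_i$ has index $n\le6$. Then $n\nu_i/r$ lies in the dual lattice of $\Lambda$.

The dual lattice is a copy of the Eisenstein integers with shortest vector of length $2/3$, and $n\nu_i/r$ corresponds to an element of norm $3n^2$. The primes $2$ and $5$ are inert and $3$ is ramified, so there are only six such elements. The vectors $n\nu/r$, for the six unit normals $\nu$ of $H$, already account for them. Thus $\nu_i$ is a normal of $H$, and the tilings are parallel.
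\end{proof}

From now on let $\UU=\LL+s$. After applying a symmetry of $\LL$, we may assume that
$$s=\big(r(1-X),\,Y/2\big),\qquad X,Y\ge0,\quad X+Y\le1.$$
The bees use $(X,Y)=(0,1)$, and Fejes T\'oth uses $(0,0)$. A hexagon $H+d$ overlaps $H$ only if $d$ is interior to $2H$. The possible centers $d_j\in s+\Lambda$ and the areas $Ag_j$ of the overlaps are given in Table \ref{tab:overlap}.

\begin{table}[ht]
\caption{The hexagons $H+d_j$ of $\UU$ that can overlap $H$.}
\label{tab:overlap}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
$j$ & $d_j$ & $g_j$\\ \hline
0 & $(r(1-X),\,Y/2)$ & $(5+X^2-Y^2)/12+X/2$\\ \hline
1 & $(-r(1+X),\,Y/2)$ & $(5+X^2-Y^2)/12-X/2$\\ \hline
2 & $(-rX,\,(Y-3)/2)$ & $((1+Y)^2-X^2)/12$\\ \hline
3 & $(-rX,\,(Y+3)/2)$ & $((1-Y)^2-X^2)/12$\\ \hline
\end{tabular}
\end{table}

To verify the table, note that the last two overlaps are parallelograms with an angle of $2\pi/3$ and sides $(1+Y\pm X)/2$ and $(1-Y\pm X)/2$, respectively. Each overlap is centrally symmetric about $d_j/2$, so $\sum g_jd_j=0$. Together with $\sum g_j=1$, this gives $g_0$ and $g_1$. From the table,
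\begin{equation}
\label{eq:moment}
\sum g_j|d_j|^2=1-X^2.
\end{equation}

\begin{lemma}
\label{lem:formula}
If $\nabla f=-G_j$ on $H\cap(H+d_j)$, then
$$E=\sum g_j\left(\sqrt{1+|G_j|^2}-\frac{G_j\cdot d_j}{\sqrt3}\right).$$
\end{lemma}

\begin{proof}
The sides of $H$ are at distance $r$ from the origin, and the overlaps have centroids $d_j/2$. By the divergence theorem,
\[r\int_{\partial H}f=\int_H(2f+x\cdot\nabla f)=-\frac A2\sum g_jG_j\cdot d_j.\qedhere\]
\end{proof}

We first dispose of the shifts for which the two tilings have overlapping edges.

\begin{lemma}
\label{lem:degenerate}
If $X+Y=1$, then $E\ge\sqrt{2/3}$.
\end{lemma}

\begin{proof}
Here $g_0=1-2Y/3$, $g_1=g_2=Y/3$, and $g_3=0$. Also $|d_0|^2=Y^2$ and $|d_1|^2=|d_2|^2=3-3Y+Y^2$. Lemma \ref{lem:formula} and the Cauchy--Schwarz inequality give
$$E\ge\sum_{j\le2}g_j\sqrt{1-|d_j|^2/3}=\sqrt{\frac23}\cdot\frac{(3-2Y)\alpha+2Y\beta}{3},$$
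where $\alpha=\sqrt{(3-Y^2)/2}\le(3-Y)/2$ and $\beta=\sqrt{Y(3-Y)/2}\ge Y$. Now
\begin{align*}
(3-2Y)\alpha+2Y\beta-3
&=(1-Y)\left(\frac{(3-2Y)(1+Y)}{2(1+\alpha)}-\frac{Y(2-Y)}{1+\beta}\right)\\
&\ge(1-Y)\left(\frac{(3-2Y)(1+Y)}{5-Y}-\frac{Y(2-Y)}{1+Y}\right).
\end{align*}
This is nonnegative because $(1+Y)^2\ge4Y$ and $4(3-2Y)\ge(2-Y)(5-Y)$ on $[0,1]$.
\end{proof}

Suppose now that $X+Y<1$. Modulo $\Lambda$, the vertices of $\UU$ are $(-rX,(Y\pm1)/2)$, which are interior to $H$. The map $x\mapsto s-x$ exchanges the tilings, so no vertex of either lies on an edge of the other. Define
$$\varphi_s(x)=\tfrac12\left(\dist(x,s+\Lambda)^2-\dist(x,\Lambda)^2\right).$$
On $H$ this is the concave function $\min_j(|d_j|^2/2-d_j\cdot x)$, which has mean zero. The next lemma uses Maxwell's correspondence between polyhedral surfaces and equilibrium stresses \cite{Ma}.

\begin{lemma}
\label{lem:lift}
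Let $X+Y<1$. A bounded continuous function $F$ on the plane that is affine on each overlap of a hexagon of $\LL$ with one of $\UU$ has the form $\lambda\varphi_s+\mathrm{const}$.
\end{lemma}

\begin{proof}
Across a segment between two overlaps, $\nabla F$ jumps by a normal vector. Call the jump in the normal derivative the \emph{bend}. The jumps around any point sum to zero. Where two edges cross, their normals are independent, so each edge has the same bend on both sides of the crossing. At a vertex of either tiling, the three edges have equal bends. Thus the bend is constant on the edges of $\LL$, and constant on those of $\UU$.

The function $\psi(x)=\frac12(|x|^2-\dist(x,\Lambda)^2)$ is affine on each hexagon of $\LL$ and has constant nonzero bend. Define $\psi'$ in the same way using $s+\Lambda$. Then $F-\lambda\psi+\lambda'\psi'$ is affine for some $\lambda,\lambda'$. Both $\psi$ and $\psi'$ are $|x|^2/2+O(1)$, so boundedness forces $\lambda=\lambda'$ and makes the affine function constant. Finally, $\psi-\psi'=\varphi_s$.
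\end{proof}

When $X+Y<1$, every point except the crossings is interior to some hexagon. Hence $f$ extends continuously to the plane, and $f=\lambda\varphi_s$ with $\lambda\ge0$. By Lemma \ref{lem:formula} and \eqref{eq:moment},
\begin{equation}
\label{eq:E}
E=\sum g_j\sqrt{1+\lambda^2|d_j|^2}-\frac\mu{\sqrt3},\qquad\text{where }\mu=\lambda(1-X^2).
\end{equation}
The last term is the saving on the walls. The following inequality says that, for a given saving, Fejes T\'oth's shift has the smallest cap.

\begin{prop}
\label{prop:key}
There is a positive continuous function $c$ on $(0,\infty)$ such that, whenever $X+Y<1$ and $\lambda>0$,
$$E\ge E_0(\mu)+c(\mu)(X^2+Y^2).$$
\end{prop}

\begin{proof}
We first reduce $X$ to zero and then $Y$. Let $d_j^0$ and $g_j^0$ be the entries of Table \ref{tab:overlap} with $X$ replaced by $0$. Put $\rho_j=|d_j^0|^2$, so that
$$\rho_0=\rho_1=\frac{3+Y^2}4\ \le\ \rho_2=\frac{(3-Y)^2}4\ \le\ \rho_3=\frac{(3+Y)^2}4.$$
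Let $\omega(\rho)=\sqrt{1+\mu^2\rho}$ and $\gamma_j=1/\omega(\rho_j)$. By the Cauchy--Schwarz inequality,
$$\sqrt{1+\lambda^2|d_j|^2}\ge\gamma_j(1+\lambda\mu\,d_j\cdot d_j^0),$$
while $\omega(\rho_j)=\gamma_j(1+\lambda\mu(1-X^2)\rho_j)$. Substituting from the table gives
\begin{multline*}
\sum g_j\sqrt{1+\lambda^2|d_j|^2}-\sum g_j^0\omega(\rho_j)\\
\ge\frac{X^2}{12}(2\gamma_0-\gamma_2-\gamma_3)+\lambda\mu X^2(\gamma_0n_0+\gamma_2n_2+\gamma_3n_3),
\end{multline*}
where
$$n_0=\frac{Y^2(3-Y^2)}{24},\quad n_2=\frac{Y(2+Y)(3-Y)^2}{48},\quad n_3=-\frac{Y(2-Y)(3+Y)^2}{48}.$$
We have $n_0+n_2+n_3=0$, with $n_0,n_2\ge0$, and $\gamma_0\ge\gamma_2\ge\gamma_3$. So the last term is nonnegative. Since $\rho_0\le1$ and $\rho_3\ge9/4$,
\begin{equation}
\label{eq:stepX}
\sum g_j\sqrt{1+\lambda^2|d_j|^2}\ge\sum g_j^0\omega(\rho_j)+\frac{X^2}{12}\left(\frac1{\omega(1)}-\frac1{\omega(9/4)}\right).
\end{equation}

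Next put $q=(1-Y^2)/4>0$ and $v_j=\rho_j-\rho_0$. Then
$$\rho_0=1-q,\qquad\sum g_j^0v_j=q,\qquad\sum g_j^0v_j^2=6q^2.$$
The function
$$v\mapsto\frac{\omega(\rho_0+v)-\omega(\rho_0)}v=\frac{\mu^2}{\omega(\rho_0+v)+\omega(\rho_0)}$$
is convex, since its last denominator is positive and concave. Jensen's inequality with weights $g_j^0v_j/q$ yields
$$\sum g_j^0\omega(\rho_j)\ge\frac56\,\omega(1-q)+\frac16\,\omega(1+5q)=:W(q).$$
The function $W$ is concave, so
\begin{equation}
\label{eq:stepY}
W(q)\ge W(1/4)+Y^2\big(W(0)-W(1/4)\big).
\end{equation}
Here $W(0)>W(1/4)$ by strict concavity of $\omega$, and $W(1/4)-\mu/\sqrt3=E_0(\mu)$. Combining \eqref{eq:E}--\eqref{eq:stepY} proves the proposition.
\end{proof}

\begin{theorem}
\label{thm:regular}
Every regular junction has $E\ge E_*$. Up to isometry, equality holds only for the junction of $\HH_*$.
\end{theorem}

\begin{proof}
If $f$ is affine on $H$, then $E\ge1>E_*$. Otherwise the tilings are parallel by Lemma \ref{lem:parallel}. If $X+Y=1$, then $E>E_*$ by Lemma \ref{lem:degenerate} and \eqref{eq:beats}. If $X+Y<1$, Proposition \ref{prop:key} gives $E\ge E_*$, with equality only for $X=Y=0$ and $\lambda=\mu_*$. In that case the graph of $f$ over $H$ is the cap of $C_*$.
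\end{proof}

\section{Deep Honeycombs}
\label{sec:deep}

In Section \ref{sec:deep} we return to arbitrary honeycombs and show that deep ones of small area look like $\HH_*$.

\begin{lemma}
\label{lem:prism}
Suppose that $h\ge4$ and $S\le6h+A$. Then each lower cell lies in a prism over its base, coincides with that prism for $-h\le z\le-3$, and lies below $z=3$. The prism satisfies
$$6\le L\le6+\frac A{h-3}.$$
\end{lemma}

\begin{proof}
Let $a(z)$ be the area of the section of a lower cell at height $z$, and let $\zeta\le h$ be the height of its top. Its upper counterparts have sections of area $a(-z)$. Each layer has $1/A$ cells per unit area, so
$$a(z)+a(-z)=A$$
for $|z|<h$ and $z\ne\pm\zeta$. In particular $\zeta\ge0$. By the planar isoperimetric inequality, the area of the boundary of the cell between two heights is at least $2\sqrt\pi\int\sqrt a$, taken between those heights.

If $\zeta=h$, then Lemma \ref{lem:classical}(3) and (4) give
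$$S\ge2\sqrt\pi\,\sqrt{\tfrac34\cdot2h\cdot Ah}=h\sqrt{6\pi A}>6.9h>6h+A,$$
a contradiction. So $\zeta<h$, and $a=A$ on $[-h,-\zeta)$. This part of the cell is a prism. The planes of its sides support the cell, so the whole cell lies in the extended prism. The base tiles the plane, so $L\ge6$ by Lemma \ref{lem:classical}(1) and (2).

If $\zeta>0$, then $a(-\zeta)=A$ and $a(0)=A/2$. Concavity of $\sqrt a$ gives
$$2\sqrt\pi\int_{-\zeta}^\zeta\sqrt a\ge2\sqrt{\pi A}\left(\frac12+\frac1{\sqrt2}\right)\zeta\ge6.89\,\zeta.$$
In all cases, then, $S\ge L(h-\zeta)+6.89\,\zeta$, so that
$$(L-6)(h-\zeta)+0.89\,\zeta\le A.$$
Hence $\zeta<3$, and the bound on $L$ follows.
\end{proof}

Convergence of cells will mean Hausdorff convergence of their parts in $|z|\le4$.

\begin{prop}
\label{prop:limit}
Let $\HH_n$ be honeycombs of depths $h_n\to\infty$ with $S\le6h_n+AE_*$, and let $C_n$ be any cell of $\HH_n$. After passing to a subsequence and applying isometries of the slabs, the following hold.
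\begin{enumerate}
\item Each cell $D$ of $\HH_*$ is the limit of cells $D_n$ of $\HH_n$, and $C_n\to C_*$.
\item For each $D$ and all large $n$, the cell $D_n$ has the combinatorial type of a Fejes T\'oth cell. The planes of its ten faces other than the base converge to those of $D$, and each of these faces is an entire face of the corresponding neighbor.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $C_n$ is a lower cell containing $(0,0,-4)$. By Lemma \ref{lem:prism}, $L\to6$. By \eqref{eq:L} and Lemma \ref{lem:classical}, the shape of the base tends to $H$, and the prism directions tend uniformly to the vertical.

The truncated cells have volume $4A$ and bounded diameter. By Blaschke selection and a diagonal argument, they converge to a tiling of $|z|\le4$ by two layers of congruent convex bodies, each lying in a right prism over a regular hexagonal base. Up to a rigid motion, the height of the top of the lower layer is a regular junction. Let $E$ be its excess. Surface area is continuous on convex bodies, and the part of $C_n$ below $z=-4$ contributes at least $6(h_n-4)$ to $S$. Hence
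$$AE\le\liminf(S-6h_n)\le AE_*.$$
Theorem \ref{thm:regular} now gives (1).

The cell $D$ meets exactly ten other cells of $\HH_*$, one across each face. For large $n$, only their counterparts meet $D_n$ in $|z|\le4$. Each face of $D_n$ other than the base has two-dimensional contact with at least one of them there. By convexity, no neighbor has such contact with two faces. So $D_n$ has at most ten faces besides the base. Since it converges to $D$, it has exactly ten, and their planes converge to those of $D$. Three faces meet at each vertex of $D$, so the combinatorial type is as claimed.

It follows that each of the ten faces has two-dimensional contact with just one neighbor. Within $|z|\le4$, it therefore lies in a face of that neighbor. Applying the same argument to the neighbor gives equality there. Walls continue along the same two edges to the base, so the entire faces agree.
\end{proof}

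\section{Edge Lengths and Coordinates}
\label{sec:coordinates}

Section \ref{sec:coordinates} derives equations satisfied by the cells $C_n$ and uses them to choose coordinates.

\begin{lemma}
\label{lem:equations}
For large $n$, the cell $C_n$ of Proposition \ref{prop:limit} satisfies the following equations.
\begin{enumerate}
\item The horizontal section of its prism has area $A$.
\item The ridge length is the average of the lengths of the top edges of the two quadrilateral walls.
\item Of the eight edges of the two quadrilateral cap faces, the four that lie on walls have the same total length as the other four.
\item The part above $z=-4$ has volume $4A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equations (1) and (4) hold because the base has area $A$ and the cell has volume $Ah_n$. In $\HH_*$, and hence in $\HH_n$, the top edge of each quadrilateral wall is the ridge of an upper neighbor. All ridges have the same length, which gives (2).

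For a quadrilateral cap face of a cell, let $\delta$ be the total length of its two edges on walls minus that of its other two edges. Let $\delta_1,\delta_2$ be the two values for $C_n$, and so for every cell. For the neighbor across such a face, the two kinds of edges exchange roles. Thus the set $\{\delta_1,\delta_2\}$ is closed under negation, and $\delta_1+\delta_2=0$. This is (3).
\end{proof}

A ten-faced cell near $C_*$ that lies along a prism is described by its \emph{wall data} and \emph{cap data}, neither of which involves $h$. The wall data are the direction $(u,1)$ of the prism and the six vertices $w_i$ of the prism's section at $z=0$. The cap data are the four affine functions whose graphs contain the cap faces. By a small horizontal rigid motion we arrange that
$$\sum w_i=0,\qquad\sum\det(w_i^*,w_i)=0,$$
where the $w_i^*$ are the vertices of $H$. These data range over an open set in a vector space $V$.

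The group $\Gamma$ of the four maps $(x_1,x_2)\mapsto(\pm x_1,\pm x_2)$ acts linearly on $V$. Write $V=V^+\oplus V^-$, where $V^+$ consists of the fixed vectors and $V^-$ of those with $\Gamma$-average zero. We write $\xi$ for the component in $V^-$ and $\xi'$ for its wall data. No nonzero linear functional on $V^-$ is invariant. Therefore
\begin{equation}
\label{eq:invariant}
\text{every smooth $\Gamma$-invariant function has zero $\xi$-derivative at $\xi=0$.}
\end{equation}

\begin{lemma}
\label{lem:chart}
Near $C_*$, the solutions in $V$ of the four equations of Lemma \ref{lem:equations} have smooth coordinates $(e,\xi)$, where $e=(p,k,t)$ is $\Gamma$-invariant. The point $(e,0)$ is $C(e)$, and the point $(e,\xi)$ is $C(e)+\xi+O(|\xi|^2)$. Moreover,
$$S=hL(p,k,\xi')+K(e,\xi),$$
where $L$ and $K$ are smooth, $\Gamma$-invariant, and independent of $h$. The function $L$ has a minimum with positive definite Hessian at $(r,1/2,0)$.
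\end{lemma}

\begin{proof}
A cell in $V^+$ is a right prism over a hexagon with vertices $(\pm p,\pm b)$ and $(0,\pm(b+k))$. Its cap has the form
$$z=\min\{\tau-\alpha|x_1|,\ \tau-\beta(|x_2|-b')\}.$$
The quadrilateral cap faces are kites, with side vertices over points $(\pm x',\pm y')$, where $x'=p(b+k-y')/k$ and $\alpha x'=\beta(y'-b')$. Put $t=\beta k/2$. Then $(p,k,t,b,b',y',\tau)$ are coordinates on $V^+$ near $C_*$.

On $V^+$, the first three equations read $2p(2b+k)=A$, $b'=b$, and
$$\sqrt{x'^2+(1+\beta^2)(y'-b')^2}=\sqrt{x'^2+(1+\beta^2)(b+k-y')^2}.$$
The volume in the fourth has $\tau$-derivative $A$. So the Jacobian of the four equations with respect to $(b,b',y',\tau)$ is triangular and invertible at $C_*$. By the implicit function theorem in $V$, these four variables are smooth functions of $(e,\xi)$. They are $\Gamma$-invariant because the equations are. The cell $C(e)$ satisfies the equations, so it is the solution at $\xi=0$. The error term follows from \eqref{eq:invariant}.

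The first equation involves only wall data, so $(p,k,\xi')$ are coordinates on the prisms of Lemma \ref{lem:hessian}. This gives the claims about $L$. Finally, take $K$ to be the area of the faces above $z=-4$, minus $4L$.
\end{proof}

Write $S_h(e)=hL+K$ for the area \eqref{eq:LK} of $C(e)$.

\begin{lemma}
\label{lem:symmetric}
There is a closed ball $N$ about $e_*$ such that, for large $h$, the function $S_h$ has a unique minimum point $e_h$ on $N$. It is the only solution in $N$ of
\begin{equation}
\label{eq:critical}
hL_p+K_p=0,\qquad hL_k+K_k=0,\qquad K_t=0,
\end{equation}
where subscripts denote partial derivatives. The base of $C(e_h)$ is not regular, and for a constant $\kappa>0$,
\begin{equation}
\label{eq:expansion}
S_h(e_h)=6h+AE_*-\kappa/h+O(h^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
Choose $N$ so small that on $N$ the Hessian of $L$ in $(p,k)$ is positive definite and $K_{tt}>0$. For large $h$, the Hessian of $S_h$ is then positive definite on $N$. Divide the first two equations of \eqref{eq:critical} by $h$. At $1/h=0$ the system has the nondegenerate solution $e_*$. So for large $h$ it has a solution $e_h=e_*+O(1/h)$, which by strict convexity is the only critical point and the minimum.

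At $e_*$, the bounds $0.7<\mu_*<0.8$ give
$$K_k=t_*-r\sqrt{1+3\mu_*^2/4}+\frac r{\sqrt{1+9\mu_*^2/4}}<0.3-1+0.6<0.$$
Hence $L_k\ne0$ at $e_h$ for large $h$, and the base is not regular. Let $g=(K_p,K_k)\ne0$, and let $M$ be the Hessian of $L$, both at $e_*$. Taylor's theorem gives \eqref{eq:expansion} with $\kappa=\frac12\,g\cdot M^{-1}g$.
\end{proof}

\section{Asymmetric Cells}
\label{sec:symmetry}

In Section \ref{sec:symmetry} we rule out the cells with $\xi\ne0$. Distorting the walls costs area in proportion to $h$. We show that the only other asymmetry a honeycomb allows is a shift of one layer, which costs area by Proposition \ref{prop:key}.

Let $Q$ be the quadratic form on $V^-$ given by half the $\xi$-Hessian of $K$ at $(e_*,0)$.

For small $\sigma\in\R^2$, put $s=(r,0)+\sigma$. The function $\mu_*\varphi_s$ changes sign under $x\mapsto s-x$, so it is the junction of a honeycomb. We call these honeycombs the \emph{shift family}. The cap faces are centrally symmetric, so the cell over $H$ satisfies the equations of Lemma \ref{lem:equations}. This cell depends smoothly and $\Gamma$-equivariantly on $\sigma$. Its derivative at $\sigma=0$ is therefore a linear map $J\colon\R^2\to V^-$.

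\begin{lemma}
\label{lem:positive}
If $\sigma\ne0$, then $Q(J\sigma)>0$.
\end{lemma}

\begin{proof}
Along the shift family, $(p,k)=(r,1/2)$, $t=t_*+O(|\sigma|^2)$, and $\xi=J\sigma+O(|\sigma|^2)$. Since $K_t=0$ at $(e_*,0)$, \eqref{eq:invariant} gives
$$A(E-E_*)=Q(J\sigma)+o(|\sigma|^2).$$
By Proposition \ref{prop:key} and symmetry under $\Gamma$, the left side is at least a positive constant times $|\sigma|^2$ for small $\sigma$.
\end{proof}

\begin{prop}
\label{prop:linearize}
Let $\HH_n$ and $C_n$ satisfy the conclusions of Proposition \ref{prop:limit}, and let $C_n$ have coordinates $(e_n,\xi_n)$. Suppose that $\eta_n=|\xi_n|>0$ and $\xi_n/\eta_n\to\xi$, where $\xi'=0$. Then $\xi=J\sigma$ for some $\sigma$.
\end{prop}

\begin{proof}
Position $\HH_n$ so that $C_n$ is normalized as in Section \ref{sec:coordinates}. We compare $\HH_n$ with the Fejes T\'oth honeycomb containing $C(e_n)$. Each cell $D$ of $\HH_*$ has a counterpart $D_n$ in the former and $\overline D_n$ in the latter.

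Since $D_n$ is congruent to $C_n$, we can write $D_n=M_{D,n}T_{D,n}C_n$. Here $T_{D,n}$ is one of the four isometries from $C(e_n)$ to $\overline D_n$, and $M_{D,n}$ is a horizontal rigid motion tending to the identity. For $D=C_*$ both maps are the identity. By Lemma \ref{lem:chart}, $T_{D,n}C_n$ differs from $\overline D_n$ by a copy of $\xi_n+O(\eta_n^2)$.

If $D$ and $D'$ share a face, then $D_n$ and $D_n'$ share its vertices, as do $\overline D_n$ and $\overline D{}_n'$. So $M_{D,n}$ and $M_{D',n}$ differ by $O(\eta_n)$. Passing from neighbor to neighbor, we see that for each fixed $D$, the motion $M_{D,n}$ is within $O(\eta_n)$ of the identity.

Now divide the displacement between corresponding vertices and face planes of the two honeycombs by $\eta_n$, ignoring the bases. Along a diagonal subsequence these quotients converge. We call the limits \emph{velocities}. They satisfy the linearized incidence relations of $\HH_*$. On each cell $D$, they are the sum of an infinitesimal horizontal rigid motion $m_D$ and one of four copies of $\xi$. On $C_*$ they are $\xi$ itself.

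Because $\xi'=0$, the walls and vertical edges of $D$ move by $m_D$ alone. Adjacent cells in the same layer share two vertical edges, so they have the same $m_D$. Thus $m_D=0$ throughout the lower layer, and $m_D$ is a single motion $m$ throughout the upper layer.

The ends of the ridge of a lower cell lie on vertical edges of upper cells, so their horizontal velocities are given by $m$. These velocities are also given by copies of $\xi$, so they are bounded over the whole plane. Hence $m$ has no rotational part. It is translation by some $\sigma$.

Subtract the velocities of the shift family in the direction $\sigma$. All walls are now at rest. The remaining vertical velocities of the cap planes define a bounded function $F$ that is affine on each overlap of $\LL$ and $\LL+(r,0)$. Two adjacent cap planes meet along an edge lying in a wall. The ends of that edge move within the wall, and the two planes have the same slope along it. So their vertical velocities agree along the edge, and $F$ is continuous.

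By Lemma \ref{lem:lift}, $F=\lambda\varphi_{(r,0)}+\mathrm{const}$, which is $\Gamma$-invariant. Therefore $\xi-J\sigma\in V^+$. Both $\xi$ and $J\sigma$ lie in $V^-$, so they are equal.
\end{proof}

\section{The Best Deep Honeycomb}
\label{sec:best}

Section \ref{sec:best} assembles the proof of the main theorem and then comments on the cases it leaves open.

\begin{theorem}
\label{thm:main}
There is an $h_0$ such that, for every $h\ge h_0$, the Fejes T\'oth honeycomb with cell $C(e_h)$ is the unique least-area honeycomb of depth $h$, up to isometry. Its base is not a regular hexagon, and its area is given by \eqref{eq:expansion}.
\end{theorem}

\begin{proof}
Suppose that there are honeycombs $\HH_n$ of depths $h_n\to\infty$ with $S\le S_{h_n}(e_{h_n})$ whose cells $C_n$ are not congruent to $C(e_{h_n})$. Since $S_h(e_h)\le S_h(e_*)=6h+AE_*$, Proposition \ref{prop:limit} applies. By Lemmas \ref{lem:equations} and \ref{lem:chart}, along a subsequence $C_n$ has coordinates $(e_n,\xi_n)\to(e_*,0)$. For large $n$ we have $e_n\in N$, so $\xi_n\ne0$ by Lemma \ref{lem:symmetric}.

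The area of $C_n$ is at most $S_{h_n}(e_n)$. By Lemma \ref{lem:chart}, \eqref{eq:invariant}, and Taylor's theorem in $\xi$, there is a constant $c>0$ such that
$$0\ge S-S_{h_n}(e_n)\ge c\,h_n|\xi_n'|^2+Q(\xi_n)+o(|\xi_n|^2).$$
Pass to a subsequence on which $\xi_n/|\xi_n|$ converges to a unit vector $\xi$. Since $h_n\to\infty$, the inequality gives $\xi'=0$ and $Q(\xi)\le0$. By Proposition \ref{prop:linearize}, $\xi=J\sigma$ for some $\sigma\ne0$. This contradicts Lemma \ref{lem:positive}. So for large $h$, the cell $C(e_h)$ is the unique least-area cell.

Proposition \ref{prop:limit} allows any choice of the cells $C_n$. So for large $h$, every cell of a least-area honeycomb is attached to its ten neighbors with the same matching of faces and vertices as in $\HH_*$. An isometry is determined by the images of the vertices of one face together with the side on which the cell lies. As $C(e_h)$ is $\Gamma$-symmetric, each cell determines its neighbors, and hence the whole honeycomb. The last two claims are Lemma \ref{lem:symmetric}.
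\end{proof}

We expect the same family to win at much smaller depths.

\begin{conj}
For every $h\ge1$, the least-area honeycomb of depth $h$ is a Fejes T\'oth honeycomb.
\end{conj}

\subsection*{Smaller depths}
For right prisms over regular hexagons, Theorem \ref{thm:regular} already identifies the best honeycomb at every depth $h>t_*\approx0.279$. For general cells, an explicit $h_0$ would require quantitative versions of Propositions \ref{prop:limit} and \ref{prop:linearize}. At small depths, bases with fewer than six sides would also have to be excluded.

\subsection*{The second isoperimetric problem}
Fejes T\'oth \cite{FT} also asked for the least-area open cell of given volume when the width is free. The natural candidate is half of a truncated octahedron, a Fejes T\'oth cell with $h\approx0.68$. Our argument relies on long walls and does not reach this case.

\end{document}
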